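\documentclass[11pt]{amsart}
\usepackage[a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Zh}{\Z[\tfrac12]}
\newcommand{\Int}{\operatorname{int}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\begin{document}

\title{On large exotic $\R^4$'s in rational homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a large exotic $\R^4$ that embeds smoothly in a rational homology $4$-sphere. We also show that its Taylor invariant equals one, and we give a Dehn surgery criterion for the existence of a large exotic $\R^4$ with Taylor invariant zero.
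\end{abstract}

\maketitle

\section{Introduction}

A smooth manifold homeomorphic to $\R^4$ is called \emph{small} if each of its compact subsets embeds in $S^4$, and \emph{large} otherwise.\footnote{Manifolds are oriented. Manifolds and embeddings are smooth unless they are called topological. A compact set is said to embed in $S$ if some open neighborhood of it does. Homology has integer coefficients unless others are shown.} A large one is necessarily exotic. The first large examples came from the work of Casson, Freedman and Donaldson, and they were found inside $\CP^2$ and inside connected sums of copies of $S^2\times S^2$; see \cite{Gompf83} and \cite[Section 9.4]{GS}. There are uncountably many large exotic $\R^4$'s \cite{Taubes}, and also uncountably many small ones \cite{DF}.

Taylor introduced an invariant that measures how much second homology is needed to accommodate an exotic $\R^4$.

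\begin{definition}[\cite{Taylor}, see also \cite{Gompf17}]\label{def:taylor}
Let $R$ be a smooth manifold homeomorphic to $\R^4$. The \emph{Taylor invariant} $\gamma(R)\in\{0,1,\dots,\infty\}$ is the least $k$ such that every compact subset of $R$ embeds in some closed spin $4$-manifold $S$ with signature zero and $b_2(S)\le 2k$.
\end{definition}

If $R$ is small, then $\gamma(R)=0$. To our knowledge the converse is open, and so is the corresponding problem in which the spin condition is dropped.

\begin{question}
Can a large exotic $\R^4$ embed in a closed $4$-manifold with $b_2=0$?
\end{question}

The standard proofs of largeness tend to exclude such an embedding. Donaldson's diagonalization theorem holds for every fundamental group, so it does not distinguish $S^4$ from a rational homology sphere. Likewise, an exotic $\R^4$ containing the $0$-trace of a knot with $\tau\neq0$ cannot lie in a rational homology sphere, because $\tau$ vanishes on rationally slice knots \cite{OS}.

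Our first theorem answers the question affirmatively. Call a knot $K\subset S^3$ \emph{strongly $-$amphicheiral} if it is invariant under an orientation reversing involution of $S^3$ with exactly two fixed points, both on $K$.

\begin{theorem}\label{main1}
Let $K$ be a strongly $-$amphicheiral knot with Arf invariant one, for instance the figure-eight knot. There are a closed $4$-manifold $N_K$ and an open subset $R_K\subset N_K$ with the following properties.
\begin{enumerate}
\item $H_*(N_K;\Zh)\cong H_*(S^4;\Zh)$ and $\pi_1(N_K)\cong\Z_2*\Z_2$.
\item $R_K$ is homeomorphic to $\R^4$.
\item Some compact subset of $R_K$ embeds in no closed spin $4$-manifold with $b_2=0$.
\end{enumerate}
In particular, $R_K$ is a large exotic $\R^4$ in a rational homology $4$-sphere.
\end{theorem}

Thus $R_K$ embeds in a $\Z_p$-homology sphere for every odd prime $p$, and in no $\Z_2$-homology sphere.

\begin{remark}
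The closest earlier result that we know is due to Hom, Kang and Park \cite{HKP}, who found topologically slice, rationally slice knots that generate a $\Z^\infty$-subgroup of the smooth concordance group. The $0$-trace of such a knot embeds in a large exotic $\R^4$, and it also embeds in a rational homology sphere. These two embeddings are unrelated, however, and they do not place the $\R^4$ inside the rational homology sphere.

Our manifold $N_K$ is assembled from Kawauchi's twisted $I$-bundle \cite{Kawauchi}. Its two halves are rational homology balls bounded by $\pm S^3_1(K)$. For the figure-eight knot this boundary is the Brieskorn sphere $\Sigma(2,3,7)$, which Fintushel and Stern first showed to bound a rational ball \cite{FS}; see also \cite{AL}. Proving largeness by regluing along a topological $3$-sphere is an idea that goes back to Casson and Freedman.
\end{remark}

The proof rests on one observation. Put $\Sigma=S^3_1(K)$. Both $\Sigma$ and $S^3_{-1}(K)=-\Sigma$ are obtained from the $0$-surgery on $K$ by surgery on a meridian with odd framing. Since the parities agree, topological $4$-manifold theory cannot tell the two surgery cobordisms apart, up to a contractible summand. By Quinn's handle straightening, the difference between their smooth structures can then be confined to a topological ball. Using two copies of $K$, we trade $\Sigma\#-\Sigma$, which bounds a homology ball, for $\Sigma\#\Sigma$, which does not. The ball in which this trade takes place is $R_K$.

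The example comes as close to having vanishing Taylor invariant as property (3) allows.

\begin{theorem}\label{main2}
The manifold $R_K$ of Theorem \ref{main1} can be chosen so that $\gamma(R_K)=1$.
\end{theorem}

We do not settle whether a large exotic $\R^4$ can have $\gamma=0$. Our method does give a sufficient condition in terms of Dehn surgery.

\begin{corollary}\label{cor:spin}
Let $K$ be a strongly $-$amphicheiral knot with Arf invariant one. If $S^3_{1/2n}(K)$ bounds no smooth contractible $4$-manifold for some integer $n$, then there is a large exotic $\R^4$ with Taylor invariant zero.
\end{corollary}

Section 2 collects what we need about homeomorphisms of $4$-manifolds. In Section 3 we state the key lemma, deduce Theorem \ref{main1} from it, and then prove the lemma. Section 4 makes the case of the figure-eight knot explicit. In Section 5 we turn to the Taylor invariant and prove Theorem \ref{main2} and Corollary \ref{cor:spin}.

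\section{Preliminaries on homeomorphisms of $4$-manifolds}

We use three theorems of Freedman \cite{Freedman,FQ}.
\begin{itemize}
\item[(F1)] Every integral homology $3$-sphere bounds a compact contractible topological $4$-manifold.
\item[(F2)] An isometry between the intersection forms of two closed, simply connected topological $4$-manifolds with even forms is induced by a homeomorphism.
\item[(F3)] A compact, simply connected, $5$-dimensional topological $h$-cobordism which is a product over the boundary is a topological product, relative to the boundary.
\end{itemize}

The following is a special case of Boyer's classification \cite{Boyer}. We include the short proof.

\begin{lemma}\label{lem:boyer}
Let $A_1$ and $A_2$ be compact, simply connected topological $4$-manifolds with the same non-empty connected boundary $P$. Suppose that both maps $H_2(P)\to H_2(A_i)$ are isomorphisms, and that $Z=A_1\cup_P-A_2$ has even intersection form. Then the identity of $P$ extends to a homeomorphism $A_1\to A_2$.
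\end{lemma}

\begin{proof}
The reduced homology of $A_i$ is concentrated in degree two, where it is free, of rank $r$ say. The exact sequence of the pair $(A_i,P)$ gives
\[
H_1(P)\cong H_2(A_i,P)\cong H^2(A_i)\cong\Z^r.
\]
The manifold $Z$ is simply connected, and there is a Mayer--Vietoris sequence
\[
H_2(P)\longrightarrow H_2(A_1)\oplus H_2(A_2)\longrightarrow H_2(Z)\longrightarrow H_1(P)\longrightarrow 0.
\]
Hence $H_2(A_1)$ and $H_2(A_2)$ map isomorphically onto the same direct summand $L\cong\Z^r$ of $H_2(Z)\cong\Z^{2r}$. The intersection form vanishes on $L$, since $L$ is carried by $P$. As the form is even and unimodular, a basis of $L$ extends to a hyperbolic basis of $H_2(Z)$.

By (F2), we can therefore identify $Z$ with the boundary of $B=\natural^r(S^2\times D^3)$ in such a way that $L\to H_2(B)$ is an isomorphism. Both inclusions $A_i\to B$ are then homology equivalences of simply connected spaces. After thickening $P$ to $P\times I$, we may view $B$ as an $h$-cobordism from $A_1$ to $A_2$ which is a product over the boundary. Now apply (F3).
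\end{proof}

Next we recall Quinn's handle straightening theorem, in the form obtained by applying it to one handle after another. The homeomorphism $g$ appears because the core of a $2$-handle has to be moved by a topological isotopy before $f$ can be made smooth near it.

\begin{theorem}[{\cite[Theorem 2.2.2]{Quinn}, \cite[Section 8.1]{FQ}}]\label{thm:quinn}
Let $f\colon U\to U'$ be a homeomorphism of smooth $4$-manifolds which is a diffeomorphism near $\partial U$. Let $H\subset U$ be a compact submanifold obtained from a collar of $\partial U$ by attaching handles of index at most two. Then there are homeomorphisms $g\colon U\to U$ and $f'\colon U\to U'$ such that
\begin{enumerate}
\item $g=\mathrm{id}$ and $f'=f$ near $\partial U$ and outside a compact set;
\item $f'$ is a diffeomorphism on a neighborhood of $g(H)$.
\end{enumerate}
\end{theorem}

In a simply connected manifold, the remaining handles fit inside a ball. Below, $\#$ denotes the connected sum taken in the interior.

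\begin{lemma}\label{lem:localize}
Let $A$ be a compact, simply connected smooth $4$-manifold with non-empty boundary, and let $\Delta$ be a compact connected topological $4$-manifold. Suppose that $A\#\Delta$ is homeomorphic to a smooth manifold $X$. Then there are a topological embedding $e\colon\R^4\to\Int A$ and a homeomorphism $F\colon A\#\Delta\to X$ such that
\begin{enumerate}
\item the connected sum is formed along a ball in $e(\Int D^4)$;
\item $F$ restricts to a smooth embedding of $A-e(D^4)$.
\end{enumerate}
One can take $F$ to agree on $\partial\Delta$ with any given homeomorphism $A\#\Delta\to X$.
\end{lemma}

\begin{proof}
Build $A$ from a collar of $\partial A$ by attaching handles in order of increasing index. Let $H$ be the union of the collar and the handles of index at most two, and let $H'$ be the union of the $3$- and $4$-handles. We may assume that the connected sum is formed along a smooth closed ball $B_0$ in the interior of a $4$-handle.

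Let $F_0\colon A\#\Delta\to X$ be a homeomorphism. Homeomorphisms of $3$-manifolds are isotopic to diffeomorphisms, and collars are unique up to isotopy. So we may assume that $F_0$ is a diffeomorphism near $\partial A$. Apply Theorem \ref{thm:quinn} to the restriction $f$ of $F_0$ to $U=A-B_0$, giving the open set $F_0(U)\subset X$ its induced smooth structure. The resulting maps $g$ and $f'$ agree with $\mathrm{id}$ and $f$ outside a compact subset of $U$. Hence $g$ extends by the identity to a homeomorphism of $A$, and $f'$ extends by $F_0$ to a homeomorphism $F\colon A\#\Delta\to X$. This $F$ is a diffeomorphism near $g(H)$.

Turning the handles upside down shows that $H'$ is a regular neighborhood of a finite graph in $\Int A$. Since $A$ is simply connected, this graph is homotopic into a small ball. Homotopic embeddings of a graph in a $4$-manifold are ambient isotopic, so $H'$ can be isotoped into that ball. Thus there is an embedding $e_0\colon\R^4\to\Int A$ with $H'\subset e_0(\Int D^4)$.

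Put $e=g\circ e_0$. Then $B_0=g(B_0)\subset e(\Int D^4)$, and $A-e(D^4)\subset g(H)$.
\end{proof}

\section{A large exotic $\R^4$ lies in a rational homology sphere}

This section proves Theorem \ref{main1}. We start with the two building blocks of $N_K$. The first is due to Kawauchi \cite[Lemma 2.3]{Kawauchi}. Its homology with coefficients in $\Zh$ was computed by Kim and Wu \cite[Lemma 3.1]{KW}.

\begin{lemma}\label{lem:kawauchi}
Let $K$ be strongly $-$amphicheiral and let $M=S^3_0(K)$. Then $M$ bounds a compact $4$-manifold $W$ such that
\begin{enumerate}
\item $H_*(W;\Zh)\cong H_*(S^1;\Zh)$, and $H_1(M;\Zh)\to H_1(W;\Zh)$ is an isomorphism;
\item $\pi_1(M)$ maps onto a subgroup of index two in $\pi_1(W)$;
\item $W$ is spin.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\iota$ be the involution. Choose an invariant tubular neighborhood $S^1\times D^2$ of $K$ on which $\iota(w,z)=(\bar w,-z)$. On its boundary, $\iota$ fixes the class of the meridian and negates the class of $S^1\times\{1\}$. Since $\iota$ preserves the Seifert longitude up to sign, $S^1\times\{1\}$ is the Seifert longitude. The same formula therefore extends $\iota$ over the surgery solid torus $D^2\times S^1$. We obtain a free, orientation reversing involution $\iota$ of $M$ that acts trivially on $H_1(M)$. Set
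\[
W=\bigl(M\times[-1,1]\bigr)\big/\,(x,s)\sim(\iota x,-s).
\]
This is an oriented manifold with boundary $M$. It deformation retracts to $M/\iota$, and the inclusion of $M$ is homotopic to the double covering. This proves (2).

With coefficients in $\Zh$, the homology of $M/\iota$ is the module of coinvariants of the homology of $M$. The involution acts by $+1$ on $H_0$ and $H_1$. By Poincar\'e duality it acts by $-1$ on $H_2$ and $H_3$. This proves (1).

Finally, $W$ is the interval bundle of the orientation line bundle of $M/\iota$. So $w_2(W)$ corresponds to $w_2(M/\iota)+w_1(M/\iota)^2$, which vanishes for every closed $3$-manifold by Wu's formula.
\end{proof}

The second building block is a surgery cobordism. Let $L$ be a split union of knots $K_1,\dots,K_k$, let $P$ be the $0$-surgery on $L$, and let $\mu_1,\dots,\mu_k\subset P$ be meridians. For integers $n_1,\dots,n_k$, attach $2$-handles to $P\times[0,1]$ along the curves $\mu_i\times\{1\}$ with framings $-n_i$. We denote the result by $V(n_1,\dots,n_k)$.

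\begin{lemma}\label{lem:cobordism}
The manifold $V=V(n_1,\dots,n_k)$ has the following properties.
\begin{enumerate}
\item $\partial V=-P\sqcup\bigl(S^3_{1/n_1}(K_1)\#\cdots\#S^3_{1/n_k}(K_k)\bigr)$, where $S^3_{1/0}(K_i)=S^3$.
\item $V$ is simply connected, and $H_2(P)\to H_2(V)$ is an isomorphism.
\item Exactly one spin structure on $P$ extends over $V$. It depends only on the parities of the $n_i$, and every spin structure on $P$ arises from some choice of parities.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the slam-dunk move. The meridians normally generate $\pi_1(P)$, so $V$ is simply connected. They also form a basis of $H_1(P)$. Thus $H_2(V,P)\to H_1(P)$ is an isomorphism, and (2) follows because $H_3(V,P)=0$.

For (3), a spin structure on $P$ is determined by its restrictions to neighborhoods of the $\mu_i$, and these restrictions can be prescribed freely. Exactly one of the two spin structures near $\mu_i$ extends over the $2$-handle, and changing the framing by one interchanges their roles.
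\end{proof}

The smooth obstruction that we need comes from Manolescu's invariant $\beta$.

\begin{lemma}\label{lem:manolescu}
If $\Sigma$ is an integral homology sphere with Rokhlin invariant one, then $\Sigma\#\Sigma$ bounds no compact spin $4$-manifold with $b_2=0$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{Manolescu}, there is an integer $\beta(Y)$ for each homology sphere $Y$ with the following properties. It reduces modulo $2$ to the Rokhlin invariant, it satisfies $\beta(-Y)=-\beta(Y)$, and $\beta(Y_1)\ge\beta(Y_0)$ whenever there is a spin cobordism from $Y_0$ to $Y_1$ with $b_1=b_2=0$.

Suppose that $\Sigma\#\Sigma$ bounds a spin manifold with $b_2=0$. Surgery on loops representing a basis of the rational first homology, with framings compatible with the spin structure, makes $b_1=0$ and keeps $b_2=0$. Attaching a $3$-handle along the connected sum sphere then gives a spin cobordism from $-\Sigma$ to $\Sigma$ with $b_1=b_2=0$. Using this cobordism with both orientations, we find $\beta(\Sigma)=\beta(-\Sigma)=-\beta(\Sigma)$. This is impossible because $\beta(\Sigma)$ is odd.
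\end{proof}

We can now state the key lemma.

\begin{lemma}\label{lem:key}
Let $A$ and $X$ be compact, simply connected $4$-manifolds with $\partial A=-P$ and $\partial X=-P\sqcup Y$, where $P$ is non-empty and connected and $Y$ is an integral homology sphere. Suppose that
\begin{enumerate}
\item $H_2(P)\to H_2(A)$ and $H_2(P)\to H_2(X)$ are isomorphisms;
\item $A$ and $X$ are spin and induce the same spin structure on $P$.
\end{enumerate}
Let $\Delta$ be a compact contractible topological $4$-manifold bounded by $Y$. Then there are an open set $R\subset\Int A$ homeomorphic to $\R^4$ and a compact set $C\subset R$ with the following property. If $C$ embeds, preserving orientation, in a closed connected $4$-manifold $S$, then $Y$ bounds a smooth $4$-manifold $Z$ homeomorphic to $S\#\Delta$. If $S$ is spin, then so is $Z$.
\end{lemma}

We first show how Theorem \ref{main1} follows.

\begin{proof}[Proof of Theorem \ref{main1}]
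Write $M=S^3_0(K)$ and $\Sigma=S^3_1(K)$. The Rokhlin invariant of $\Sigma$ is the Arf invariant of $K$ \cite{Gordon}, so it equals one. Let $L$ be the split union of $K$ and its mirror image $\overline K$, so that $P=M\#-M$. We have
\[
S^3_{-1}(\overline K)\cong-\Sigma
\qquad\text{and}\qquad
S^3_{1}(\overline K)\cong\Sigma .
\]
The first identity holds for every knot, and the second holds because $K$ is amphicheiral. By Lemma \ref{lem:cobordism}(1),
\[
\partial V(1,-1)=-P\sqcup(\Sigma\#-\Sigma),\qquad
\partial V(1,1)=-P\sqcup(\Sigma\#\Sigma).
\]
Let $\Sigma^\circ$ be the complement of an open ball in $\Sigma$. Then $\Sigma^\circ\times I$ is an integral homology ball bounded by $\Sigma\#-\Sigma$. Define
\begin{equation}\label{eq:A}
A=V(1,-1)\cup_{\Sigma\#-\Sigma}(\Sigma^\circ\times I),\qquad X=V(1,1),\qquad Y=\Sigma\#\Sigma.
\end{equation}

We check the hypotheses of Lemma \ref{lem:key}. The map $\pi_1(\Sigma\#-\Sigma)\to\pi_1(\Sigma^\circ\times I)$ is onto and $V(1,-1)$ is simply connected, so $A$ is simply connected. Capping off a homology sphere with a homology ball does not change $H_2$, and the spin structure extends over the homology ball. Hence hypothesis (1) follows from Lemma \ref{lem:cobordism}(2). Hypothesis (2) follows from Lemma \ref{lem:cobordism}(3), since $(1,-1)\equiv(1,1)\pmod 2$.

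Let $C\subset R\subset A$ be given by Lemma \ref{lem:key}, and set $R_K=R$. Suppose that $C$ embeds in a closed spin manifold $S$ with $b_2(S)=0$. We may take $S$ to be connected and orient it so that the embedding preserves orientation. Then $\Sigma\#\Sigma$ bounds a spin manifold with $b_2=0$, contrary to Lemma \ref{lem:manolescu}. This proves (2) and (3).

It remains to place $A$ in a rational homology sphere. Take $W$ from Lemma \ref{lem:kawauchi}, put $W'=W\natural-W$, and define
\[
N_K=A\cup_P W'.
\]
With coefficients in $\Zh$, the reduced homology of $A$ is concentrated in degree two and that of $W'$ in degree one. Moreover, the map
\[
H_i(P;\Zh)\longrightarrow H_i(A;\Zh)\oplus H_i(W';\Zh)
\]
is an isomorphism for $i=1,2$. The Mayer--Vietoris sequence gives $H_i(N_K;\Zh)=0$ for $i=1,2,3$.

Since $A$ is simply connected, $\pi_1(N_K)$ is the quotient of $\pi_1(W)*\pi_1(W)$ by the normal closure of the image of $\pi_1(M)*\pi_1(M)$. By Lemma \ref{lem:kawauchi}(2), this quotient is $\Z_2*\Z_2$.
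\end{proof}

We now return to the key lemma.

\begin{proof}[Proof of Lemma \ref{lem:key}]
We first show that $X$ is homeomorphic to $A\#\Delta$. Remove from $X$ a tubular neighborhood $D^3\times I$ of an arc joining $P$ to $Y$, and call the result $X'$. Its boundary is the connected manifold $-P\#Y$, which is also the boundary of $A\natural\Delta$.

Both $X'$ and $A\natural\Delta$ are simply connected. The manifold $X$ is recovered from $X'$ by attaching a $3$-handle along a sphere that separates $\partial X'$, so $H_2(X')\to H_2(X)$ is an isomorphism. By hypothesis (1), $H_2(-P\#Y)$ therefore maps isomorphically onto both $H_2(X')$ and $H_2(A\natural\Delta)$.

When we glue $-(A\natural\Delta)$ to $X'$, the $1$-handle joining $A$ to $\Delta$ fills in the neighborhood of the arc. Thus
\[
X'\cup-(A\natural\Delta)\;\cong\;(X\cup_P-A)\cup_Y-\Delta .
\]
By hypothesis (2), the smooth manifold $X\cup_P-A$ is spin, so its intersection form is even. Capping off $Y$ with $-\Delta$ does not change this form. Lemma \ref{lem:boyer} now gives a homeomorphism $A\natural\Delta\to X'$ which is the identity on the boundary.

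Attach a $3$-handle along the connected sum sphere on both sides. On one side we recover $X$. On the other, the $3$-handle and the $1$-handle together form a copy of $S^3\times I$, and we obtain $A\#\Delta$. So there is a homeomorphism $A\#\Delta\to X$ carrying $\partial\Delta$ to $Y$.

Let $e$ and $F$ be given by Lemma \ref{lem:localize}, and put
\[
R=e(\R^4),\qquad C=e(D^4).
\]
Suppose that a neighborhood of $C$ embeds in $S$, preserving orientation. For small $\varepsilon>0$ we obtain a smooth embedding $j\colon R_\varepsilon\to S$, where $R_\varepsilon=e(\{|x|<1+\varepsilon\})$. Let $T=R_\varepsilon-C$, which is homeomorphic to $S^3\times\R$. Both $j$ and $F$ restrict to smooth embeddings of $T$.

The connected sum with $\Delta$ is formed inside $C$, so $R_\varepsilon\#\Delta$ is an open subset of $A\#\Delta$. Its image $U=F(R_\varepsilon\#\Delta)$ is an open subset of $X$ containing $Y$, and it inherits a smooth structure and a spin structure from $X$. Define
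\[
Z=\bigl(U\sqcup(S-j(C))\bigr)\big/\bigl(F(x)\sim j(x)\text{ for }x\in T\bigr).
\]
The gluing map is a diffeomorphism of open sets, so $Z$ has a smooth atlas. On the other hand, $S\#\Delta$ is the union of the open sets $j(R_\varepsilon)\#\Delta$ and $S-j(C)$, which meet in $j(T)$. Hence $Z$ is homeomorphic to $S\#\Delta$. In particular, $Z$ is a compact smooth manifold with boundary $Y$.

If $S$ is spin, the spin structures on $U$ and $S-j(C)$ agree on the overlap, because $T$ is simply connected. So $Z$ is spin.
\end{proof}

\section{The example of the figure-eight knot}

For the figure-eight knot, the manifold $W$ has a concrete description, and the obstruction needs no Floer theory.

The $0$-surgery $M$ is the mapping torus of the linear map $B^2$ of the torus, where
\[
B=\begin{pmatrix}1&1\\1&0\end{pmatrix},\qquad B^2=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
\]
Since $\det B=-1$, the mapping torus of $B$ is non-orientable, and $M$ is its orientation double cover. The covering involution acts trivially on $H_1(M)\cong\Z$. So we may take $W$ to be the orientable twisted $I$-bundle over the mapping torus of $B$.

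Up to orientation, $\Sigma=S^3_1(K)$ is $\Sigma(2,3,7)$. It bounds the plumbing $E$ of ten spheres of square $-2$ along the tree $T_{2,3,7}$, suitably oriented. This plumbing is spin, with $b_2(E)=10$ and $|\sigma(E)|=8$. Suppose that $\Sigma\#\Sigma$ bounded a spin manifold $Z$ with $b_2(Z)=0$. Then $Z\cup-(E\natural E)$ would be a closed spin manifold with $b_2=20$ and $|\sigma|=16$. This violates Furuta's inequality $b_2\ge\frac54|\sigma|+2$ for closed spin $4$-manifolds with indefinite intersection form \cite{Furuta}. Thus Furuta's theorem can replace Lemma \ref{lem:manolescu} in this case.

\section{The Taylor invariant of $R_K$ is one}

We keep the notation of the proof of Theorem \ref{main1}. To bound $\gamma(R_K)$ from above, we close up $A$ in a second way.

\begin{proof}[Proof of Theorem \ref{main2}]
Theorem \ref{main1}(3) says that $\gamma(R_K)\ge1$. For the other inequality, let $M^\circ$ be the complement of an open ball in $M$. Then $P=M\#-M$ bounds $M^\circ\times I$. With $A$ as in \eqref{eq:A}, set
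\[
S=A\cup_P(M^\circ\times I).
\]
The two $2$-handles of $V(1,-1)$ are attached along mirror images of the same framed curve in $M^\circ$. Hence the spin structure that $A$ induces on $P$ is the restriction of a product spin structure on $M^\circ\times I$, and $S$ is spin.

The map $\pi_1(P)\to\pi_1(M^\circ\times I)$ is onto, so $S$ is simply connected. Also $\chi(S)=\chi(A)+\chi(M^\circ)=3+1=4$. Thus $b_2(S)=2$, and an even unimodular form of rank two has signature zero. Since $R_K\subset A\subset S$, we conclude that $\gamma(R_K)\le1$.
\end{proof}

Theorem \ref{main1} used odd framings, and it produced a manifold $N_K$ that is not spin. With even framings, the same construction takes place in a spin rational homology sphere.

\begin{proof}[Proof of Corollary \ref{cor:spin}]
Apply Lemma \ref{lem:cobordism} to $L=K$, so that $P=M$. Let
\[
A_0=V(0)\cup D^4,\qquad N_0=A_0\cup_MW.
\]
The Mayer--Vietoris argument in the proof of Theorem \ref{main1} shows that $N_0$ is a rational homology sphere. It also shows that $V(1)\cup_MW$ is a rational homology ball bounded by $\Sigma$. This ball is not spin, since $\Sigma$ has Rokhlin invariant one.

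Choose a spin structure on $W$, using Lemma \ref{lem:kawauchi}(3). Its restriction to $M$ does not extend over $V(1)$. By Lemma \ref{lem:cobordism}(3) it extends over $V(0)$, and so $N_0$ is spin.

By Lemma \ref{lem:cobordism}, the manifolds $A_0$ and $X=V(2n)$ satisfy the hypotheses of Lemma \ref{lem:key}, with $Y=S^3_{1/2n}(K)$. Let $C\subset R\subset A_0$ be given by that lemma. Then $\gamma(R)=0$, because $R\subset N_0$. If $C$ embedded in $S^4$, then $Y$ would bound a smooth manifold homeomorphic to $S^4\#\Delta\cong\Delta$, which is contractible. This contradicts the hypothesis, so $R$ is large.
\end{proof}

The argument of Lemma \ref{lem:manolescu} cannot verify the hypothesis of Corollary \ref{cor:spin}. Indeed, $S^3_{1/2n}(K)$ bounds the spin rational homology ball $V(2n)\cup_MW$, so its invariant $\beta$ vanishes. We are led to the following question.

\begin{question}
Does $S^3_{1/2n}(K)$ bound a smooth contractible $4$-manifold for every integer $n$ and every strongly $-$amphicheiral knot $K$ with Arf invariant one?
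\end{question}

A negative answer would show that the Taylor invariant does not detect largeness.

\end{document}
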